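\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\title{Gaussian-efficient confidence intervals for unbounded means:\\
a short proof using imaginary bets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
Suppose that $n$ observations have a common conditional mean $\mu$ and are
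conditionally sub-Gaussian with a known proxy. Ramdas and Martinez-Taboada
recently gave a closed-form confidence interval for $\mu$ that is valid at
every sample size under martingale dependence. Under iid sampling with
variance $\sigma^2>0$, its endpoints are almost surely
$\bar X_n\pm\sigma z_{1-\alpha/2}/\sqrt n+o(n^{-1/2})$. Their proof develops
two new supermartingales, one for each of the two radii that define the
interval. We prove the same theorem, for the same interval, without either of
them. Both radii are controlled by the derivative of the single function
$(1+\zeta)e^{-\zeta+\zeta^2/2}$. On the imaginary axis it gives the Gaussian
quantile, through McLeish's product and Fourier inversion. On the real axis it
gives the empirical-Bernstein radius, through one use of H\"older's
inequality. The first argument already produces a valid and efficient
interval, and it needs only a known moment of some order above two.
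\end{abstract}

\section{Introduction}\label{sec:intro}

There are two classical ways to put an interval around a sample mean. The
exponential bounds of Chernoff~\cite{chernoff}, Hoeffding~\cite{hoeffding} and
Azuma~\cite{azuma} hold at every sample size and allow martingale dependence.
With sub-Gaussian proxy $s$ they give the half-width
$s\sqrt{2\log(2/\alpha)/n}$. The central limit theorem gives the smaller
half-width $\sigma z_{1-\alpha/2}/\sqrt n$, but guarantees coverage only in
the limit.

Ramdas and Martinez-Taboada~\cite{rmt} showed that one explicit interval can
have the guarantee of the first approach and the limiting width of the
second. Our purpose is to give a short and elementary proof of this result,
their Theorem~2.12. We keep their interval and all of its constants, and we
use none of their lemmas without proof.

\subsection{Model and the two guarantees}\label{subsec:model}

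Let $(X_j)$ be adapted to $(\F_j)$, and write $\E_{j-1}$ for expectation given
$\F_{j-1}$. Throughout, $\xi_j=X_j-\mu$ satisfies $\E_{j-1}\xi_j=0$ for an
unknown constant $\mu$. The \emph{sub-Gaussian model} assumes, for a known
$s>0$, that
\begin{equation}\label{eq:sg}
 \E_{j-1}e^{\lambda\xi_j}\le e^{\lambda^2s^2/2}\qquad\text{for all }\lambda\in\R.
\end{equation}
The \emph{moment model} assumes, for known $V,M>0$ and $q\in(2,3]$, that
\begin{equation}\label{eq:mom}
 \E_{j-1}\xi_j^2\le V,\qquad \E_{j-1}|\xi_j|^q\le M.
\end{equation}
By Jensen's inequality, a known bound on any conditional absolute central
moment of order $p>2$ gives \eqref{eq:mom} with $q=\min(p,3)$.

The sub-Gaussian model is a special case as well. Expanding \eqref{eq:sg} at
$\lambda=0$ gives $\E_{j-1}\xi_j^2\le s^2$. As in~\cite[Lemma~2.1]{rmt}, the
pointwise bound $x_\pm^3\le(\sqrt3s/e)^3e^{\pm\sqrt3x/s}$ on the positive and
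negative parts of $x$ gives
\begin{equation}\label{eq:third}
 \E_{j-1}(\xi_j)_\pm^3\le3\gamma s^3,\qquad \gamma=\sqrt3e^{-3/2}<2/5.
\end{equation}
So under \eqref{eq:sg} we take $q=3$, $V=s^2$ and $M=6\gamma s^3$.

Fix $\alpha\in(0,1)$. Intervals $I_n=[L_n,U_n]$ are \emph{valid} if
$\Pp(\mu\in I_n)\ge1-\alpha$ for every $n$ and every process in the model.
They are \emph{Gaussian-efficient} if, at every iid law in the model with
variance $\sigma^2>0$,
\begin{equation}\label{eq:GE}
 \sqrt n(\bar X_n-L_n)\to\sigma z_{1-\alpha/2}\quad\text{and}\quad
 \sqrt n(U_n-\bar X_n)\to\sigma z_{1-\alpha/2}\qquad\text{almost surely}.
\end{equation}
Here $z_u$ is the $u$-quantile of a standard normal variable. The letter $G$
always denotes such a variable, independent of everything else.

\subsection{Prior work on Gaussian efficiency and normal approximation}

For bounded independent data, valid and efficient intervals appear
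in~\cite{romano,austern,ming}. Martinez-Taboada and Ramdas~\cite{mtr} obtained
martingale validity for bounded data by betting. For unbounded iid data,
Derumigny, Girard and Guyonvarch~\cite{dgg} work under a known kurtosis bound.
We know of no proof for the models above other than that of~\cite{rmt}. It
follows the heat-potential approach to martingale normal
approximation~\cite{bolthausen,fan}.

We follow the characteristic-function approach instead. The product
$\prod_j(1+\ii t\xi_j)$ goes back to Salem and Zygmund~\cite{salem}.
McLeish~\cite{mcleish} used it, stopped when the realized quadratic variation
crosses a threshold, to prove the martingale central limit theorem.
Ouchti~\cite{ouchti} derives rates by Fourier methods for sums stopped by
their predictable variation. Filling the gap to a target variance with
Gaussian noise is also standard; see Belloni and Oliveira~\cite{belloni}. The
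idea of filling the gap left by the \emph{observed} squares in a variance
budget set by a pilot sample is taken from~\cite{rmt}.

\subsection{A brief summary of the argument}

Write $S=\sum_j\xi_j$ and $T=\sum_j\xi_j^2$. Subject to integrability, the
wealth $\prod_j(1+\lambda\xi_j)$ has mean one for every complex bet $\lambda$.
Up to cubic errors it equals $\exp\{\lambda S-\lambda^2T/2\}$. Real bets lead
to Chernoff-type bounds. Taking $\lambda=\ii t$ and multiplying by
$e^{-At^2/2}$, for a constant $A$, suggests that
\[
 \E\exp\{\ii tS-(A-T)t^2/2\}\approx e^{-At^2/2}.
\]
If $T\le A$, the left side is the characteristic function of
$S+\sqrt{A-T}\,G$. That variable should therefore be nearly $N(0,A)$, however
the conditional variances behave. A pilot sample chooses $A$ just above the
expected value of $T$, so the added noise is small for iid data.
Lemma~\ref{lem:completion} makes this precise.

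\subsection{Paper outline}

Section~\ref{sec:gauss} constructs a valid, Gaussian-efficient, closed-form
interval in the moment model, and hence in the sub-Gaussian model. The
interval reported in~\cite{rmt} also uses a second radius, which helps at
moderate sample sizes. Section~\ref{sec:hybrid} treats that radius and proves
their theorem exactly as stated (Theorem~\ref{thm:main}).

Apart from elementary inequalities and Fourier inversion, we use one outside
result, the Marcinkiewicz--Zygmund strong law~\cite{mz}: if $Y_j$ are iid and
centered with $\E|Y_1|^r<\infty$ for some $1<r<2$, then
$\sum_{j\le m}Y_j=o(m^{1/r})$ almost surely. It plays no role in validity.

\section{The Gaussian quantile from imaginary bets}\label{sec:gauss}

\subsection{One cubic identity}

Part (b) below is known~\cite{fgl,howard,rmt}, and part (a) is an explicit
form of McLeish's expansion. The same calculation gives both.

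\begin{lemma}[Cubic inequality on both axes]\label{lem:cubic}
For every real $y$,
\[
 \text{\rm(a)}\ \ \bigl|(1+\ii y)e^{-y^2/2}-e^{\ii y}\bigr|\le\frac{|y|^3}3,
 \qquad\qquad
 \text{\rm(b)}\ \ e^{y-y^2/2}\le1+y+\frac{y_-^3}3.
\]
\end{lemma}
\begin{proof}
The entire function $g(\zeta)=(1+\zeta)e^{-\zeta+\zeta^2/2}$ has $g(0)=1$ and
\[
 g'(\zeta)=\zeta^2e^{-\zeta+\zeta^2/2}.
\]
On the imaginary axis $|g'(\zeta)|\le|\zeta|^2$. Hence
$|g(\ii y)-1|\le|y|^3/3$, which is (a). On the real axis $g$ is increasing, so
$g(y)\ge1$ for $y\ge0$. For $y<0$ we have $g'(x)\le x^2e^{-y+y^2/2}$ on
$[y,0]$, so $g(y)\ge1-e^{-y+y^2/2}|y|^3/3$. Multiplying these two bounds by
$e^{y-y^2/2}$ gives (b).
\end{proof}

\subsection{Completing a martingale to a Gaussian}

\begin{lemma}[Gaussian completion]\label{lem:completion}
Let $u_1,\dots,u_N$ be martingale differences, with $S=\sum_ju_j$ and
$T=\sum_ju_j^2$. Fix $q\in(2,3]$, $A\ge2\tau>0$ and $b\ge0$, and put
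$\beta=\tau^{-q/2}\sum_j\E|u_j|^q$. Then
\begin{equation}\label{eq:completion}
 \Pp\bigl\{T\le A-2\tau,\ |S+\sqrt{A-T}\,G|>b\bigr\}
 \le\Pp\bigl\{\sqrt A\,|G|>b\bigr\}+3\beta.
\end{equation}
\end{lemma}
\begin{proof}
Rescale so that $\tau=1$.

\smallskip\noindent\textbf{Step 1: truncate.}
Put
\[
 w_j=u_j\,\ind\{|u_j|\le1\}\,\ind\{u_1^2+\dots+u_{j-1}^2\le A-2\},\qquad
 S'=\sum_jw_j,\qquad T'=\sum_jw_j^2.
\]
Then $T'\le A-1$ on every path, and we can define $Y=S'+\sqrt{A-T'}\,G$. On
$\{T\le A-2\}$ we have $w_j=u_j$ for all $j$ unless $\max_j|u_j|>1$, which has
probability at most $\beta$. So the left side of \eqref{eq:completion} is at
most $\Pp(|Y|>b)+\beta$. Since $u_j$ is centered and the second indicator is
predictable,
\[
 |\E_{j-1}w_j|\le\E_{j-1}\bigl[|u_j|\ind\{|u_j|>1\}\bigr]\le\E_{j-1}|u_j|^q,
 \qquad\text{and also}\qquad |w_j|^3\le|u_j|^q.
\]

\smallskip\noindent\textbf{Step 2: place the bet $\ii t$.}
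For real $t$ let $\Pi_j=\prod_{l\le j}(1+\ii tw_l)$. Because
$|1+\ii y|\le e^{y^2/2}$, we have $|\Pi_j|\le e^{(A-1)t^2/2}$. Summing the
increments $\Pi_j-\Pi_{j-1}=\ii t\,\Pi_{j-1}w_j$ therefore gives
\begin{equation}\label{eq:mean}
 e^{-At^2/2}\,|\E\Pi_N-1|\le\beta|t|e^{-t^2/2}.
\end{equation}
For complex numbers of modulus at most one,
$|\prod a_j-\prod a_j'|\le\sum|a_j-a_j'|$. Thus Lemma~\ref{lem:cubic}(a) gives
\[
 \bigl|\Pi_Ne^{-T't^2/2}-e^{\ii tS'}\bigr|\le\frac{|t|^3}3\sum_j|u_j|^q.
\]
Multiply by $e^{-(A-T')t^2/2}\le e^{-t^2/2}$, take expectations, and note that
$\E e^{\ii tY}=\E e^{\ii tS'-(A-T')t^2/2}$. Together with \eqref{eq:mean}, this
yields
\[
 \bigl|\E e^{\ii tY}-e^{-At^2/2}\bigr|
 \le\beta\bigl(|t|+|t|^3/3\bigr)e^{-t^2/2}.
\]

\smallskip\noindent\textbf{Step 3: invert.}
The characteristic function of $Y$ is bounded by $e^{-t^2/2}$, so it is
integrable and
$\Pp(|Y|\le b)=\frac1\pi\int_\R\frac{\sin bt}{t}\,\E e^{\ii tY}dt$. The same
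formula holds for $\sqrt A\,G$. Subtracting,
\[
 \Pp(|Y|>b)-\Pp(\sqrt A\,|G|>b)
 \le\frac\beta\pi\int_\R\Bigl(1+\frac{t^2}3\Bigr)e^{-t^2/2}\,dt
 =\frac43\sqrt{\frac2\pi}\,\beta\le2\beta.\qedhere
\]
\end{proof}

\subsection{A Gaussian-efficient interval under any moment above two}
\label{subsec:rH}

We now recall the Gaussian radius of~\cite[Section~2.4 and Appendix~C.3]{rmt}.
For $n\ge4$, the first $k=\lfloor\sqrt n\rfloor$ observations form the pilot,
and the other $N=n-k\ge2$ are scored. Put
\[
 \widehat v=\frac1k\sum_{j\le k}(X_j-\bar X_k)^2,\qquad
 \widehat\mu=\frac1N\sum_{k<j\le n}X_j,\qquad
 Q=\sum_{k<j\le n}(X_j-\widehat\mu)^2.
\]
At error level $\varepsilon\in(0,1)$, let $\rho=1/(8\log(n+e))$ and
\begin{align*}
 R&=\sqrt{\frac V{2\varepsilon N\rho}},&
 \tau&=\Bigl\{\frac{6MN}{\varepsilon\rho(1-2\rho)}\Bigr\}^{2/q},\\
 A&=N(\widehat v+8V\rho)+NR^2+2\tau,&
 b&=\sqrt A\,z_{1-\varepsilon(1-2\rho)^2/2}.
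\end{align*}
If the variance check $Q/N\le\widehat v+8V\rho$ passes, set
\begin{equation}\label{eq:rH}
 \boxed{\ r_H(\varepsilon)=\min\Bigl\{R,\
 \frac{b+z_{1-\rho}\sqrt{A-Q}}N\Bigr\}.\ }
\end{equation}
If it fails, set $r_H(\varepsilon)=R$.

All coverage statements below are conditional on $\F_k$. Under that
conditional law, the scored observations obey the same model and every
function of the pilot is a constant. We omit the conditioning in proofs.

\begin{theorem}[Gaussian calibration]\label{thm:gauss}
Under \eqref{eq:mom}, for every $n\ge4$ and $\varepsilon\in(0,1)$,
\[
 \Pp\{|\widehat\mu-\mu|>r_H(\varepsilon)\mid\F_k\}\le\varepsilon.
\]
If the data are iid with variance $\sigma^2>0$ and
$\varepsilon_n\to\alpha\in(0,1)$, then almost surely
\[
 \sqrt n\,r_H(\varepsilon_n)\to\sigma z_{1-\alpha/2},\qquad
 \sqrt n(\widehat\mu-\bar X_n)\to0,\qquad Q/N\to\sigma^2.
\]
\end{theorem}
\begin{proof}
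\textbf{Step 1: coverage.}
Chebyshev's inequality gives
$\Pp(|\widehat\mu-\mu|>R)\le V/(NR^2)=2\varepsilon\rho$. It remains to show
that the event $B=\{r_H<|\widehat\mu-\mu|\le R\}$ has probability at most
$\varepsilon(1-2\rho)$.

Take $u_j=\xi_{k+j}$, so that $S=N(\widehat\mu-\mu)$ and
$T=Q+N(\widehat\mu-\mu)^2$. On $B$ we have $r_H<R$, so the check has passed
and the second entry of \eqref{eq:rH} is the minimum. Hence, on $B$,
\[
 Q\le T\le A-2\tau,\qquad |S|>b+z_{1-\rho}\sqrt{A-T}.
\]
Given data in $B$, the inequality $G\sign(S)\ge-z_{1-\rho}$ has probability
$1-\rho$, and it forces $|S+\sqrt{A-T}\,G|>b$. Since
$\beta\le MN\tau^{-q/2}=\varepsilon\rho(1-2\rho)/6$,
Lemma~\ref{lem:completion} gives
\[
 (1-\rho)\Pp(B)\le\varepsilon(1-2\rho)^2+\varepsilon\rho(1-2\rho)
 =(1-\rho)\,\varepsilon(1-2\rho).
\]

\smallskip\noindent\textbf{Step 2: efficiency.}
Apply the Marcinkiewicz--Zygmund law, with $r=q/2$, to $\xi_j$ and to
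$\xi_j^2-\sigma^2$. Taking $m=k$ and $m=n$ shows that their averages over the
pilot and over the scored sample are $o(k^{2/q-1})$ almost surely, and so are
$o(\rho)$. Therefore $\widehat v$ and $Q/N$ both equal $\sigma^2+o(\rho)$, and
the check eventually passes. Also $R^2$ and $\tau/N$ decay polynomially in
$n$, so they are $o(\rho)$. Thus $A/N\to\sigma^2$ and $(A-Q)/N=O(\rho)$, which
give
\[
 \frac b{\sqrt N}\to\sigma z_{1-\alpha/2},\qquad
 z_{1-\rho}\sqrt{\frac{A-Q}N}=O\bigl(\sqrt{\rho\log(1/\rho)}\bigr)\to0.
\]
Since $\sqrt NR\to\infty$ and $N/n\to1$, the limit of the radius follows.
Finally,
$\sqrt n(\widehat\mu-\bar X_n)=(k/\sqrt n)(\widehat\mu-\bar X_k)\to0$.
\end{proof}

Use $\widehat\mu\pm r_H(\alpha)$ for $n\ge4$, and Chebyshev's interval
$\bar X_n\pm\sqrt{V/(n\alpha)}$ for $n<4$. By Theorem~\ref{thm:gauss}, this
closed-form interval is valid and Gaussian-efficient in both models. In
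particular, it has the properties asserted for heavy-tailed data
in~\cite[Theorem~5.1]{rmt}.

\section{The combined sub-Gaussian interval}\label{sec:hybrid}

\subsection{An empirical-Bernstein bound from real bets}

Real bets control $\lambda S-\lambda^2T/2$, but the observable quadratic is
$Q=T-S^2/N$. The difference depends only on $S$, which is sub-Gaussian. We can
therefore pay for it once, at the final time.

\begin{lemma}[Exponential bound with the sample scatter]\label{lem:scatter}
Let $\xi_1,\dots,\xi_N$ satisfy \eqref{eq:sg}, and put $S=\sum_j\xi_j$,
$T=\sum_j\xi_j^2$ and $Q=T-S^2/N$. For $0<\lambda\le1/(5s)$,
\[
 \log\E\exp\{\pm\lambda S-\lambda^2Q/2\}
 \le\tfrac35\bigl(s^2\lambda^2+Ns^3\lambda^3\bigr).
\]
\end{lemma}
\begin{proof}
By scaling and symmetry, take $s=1$ and the plus sign. For $a\ge0$,
Lemma~\ref{lem:cubic}(b) and \eqref{eq:third} give
$\E_{j-1}e^{a\xi_j-a^2\xi_j^2/2}\le1+\gamma a^3$. Iterating,
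\begin{equation}\label{eq:first}
 \E e^{aS-a^2T/2}\le e^{\gamma Na^3}.
\end{equation}
Iterating \eqref{eq:sg} gives $\E e^{xS}\le e^{Nx^2/2}$ for real $x$. So for
real $c$, two Gaussian integrals give
\begin{equation}\label{eq:second}
 \E e^{cS+S^2/(8N)}=\E e^{(c+G/(2\sqrt N))S}
 \le\E e^{(2c\sqrt N+G)^2/8}=\sqrt{4/3}\;e^{2Nc^2/3}.
\end{equation}
Choose $\theta=1-4\lambda^2$, $a=\lambda/\sqrt\theta$ and
$c=\lambda/(1+\sqrt\theta)$. Then
\[
 \lambda S-\frac{\lambda^2Q}2
 =\theta\Bigl(aS-\frac{a^2T}2\Bigr)+(1-\theta)\Bigl(cS+\frac{S^2}{8N}\Bigr).
\]
H\"older's inequality, with \eqref{eq:first} and \eqref{eq:second}, yields
\[
 \log\E e^{\lambda S-\lambda^2Q/2}
 \le2\lambda^2\log\frac43
 +N\lambda^3\Bigl\{\frac\gamma{\sqrt\theta}
       +\frac{8\lambda}{3(1+\sqrt\theta)^2}\Bigr\}.
\]
Now $2\log(4/3)<3/5$. Since $\gamma<0.4$, $\lambda\le0.2$ and
$\sqrt\theta>0.9$, the two terms in braces are below $0.45$ and $0.15$.
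\end{proof}

Return to the split of Section~\ref{subsec:rH}, and let $H=\sum_{j\le N}1/j$.
For an error level $\delta\in(0,1)$ and a pilot-measurable bet
$\lambda\in(0,1/(5s)]$, the second radius of~\cite{rmt} is
\begin{equation}\label{eq:rQ}
 \boxed{\ r_Q(\delta)=\frac{\log(2/\delta)}{N\lambda}
 +\frac{\lambda(Q+s^2H)}{2N}+s^3\Bigl(1-\frac HN\Bigr)\lambda^2.\ }
\end{equation}
Their default bet is the smaller of $1/(5s)$ and
$\{2\log(2/\delta)/(N(\widehat v+s^2/k))\}^{1/2}$. Everything below holds for
any allowed bet.

\begin{proposition}[Coverage of the exponential radius]\label{prop:rQ}
Under \eqref{eq:sg}, $\Pp\{|\widehat\mu-\mu|>r_Q(\delta)\mid\F_k\}\le\delta$.
\end{proposition}
\begin{proof}
Put $t=s\lambda\le1/5$. Since $N\ge2$ and $H\ge3/2$,
\[
 N\lambda r_Q-\log\frac2\delta-\frac{\lambda^2Q}2-\frac35(t^2+Nt^3)
 =t^2\Bigl\{H\Bigl(\frac12-t\Bigr)+\frac25Nt-\frac35\Bigr\}
 \ge t^2\Bigl(\frac3{20}-\frac{7t}{10}\Bigr)>0.
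\]
Apply Lemma~\ref{lem:scatter} to the scored sample. By Markov's inequality,
each of the two events $\pm N(\widehat\mu-\mu)>Nr_Q$ has probability at most
$\delta/2$.
\end{proof}

\subsection{Combining the two radii}

Set $\alpha_Q=10\alpha/(10+\log(n+e))$ and $\alpha_H=\alpha-\alpha_Q$. For
$n\ge4$, the interval of~\cite{rmt} is
\begin{equation}\label{eq:final}
 \boxed{\ I_n=\widehat\mu\pm\min\{r_Q(\alpha_Q),\,r_H(\alpha_H)\},\ }
\end{equation}
where $r_H$ uses $q=3$, $V=s^2$ and $M=6\gamma s^3$. For $n<4$ it is the
Chernoff interval $\bar X_n\pm s\sqrt{2\log(2/\alpha)/n}$.

\begin{theorem}[Validity and Gaussian efficiency; {\cite[Theorem~2.12]{rmt}}]
\label{thm:main}
Under \eqref{eq:sg}, $\Pp(\mu\in I_n)\ge1-\alpha$ for every $n$, and for
$n\ge4$ this also holds given the pilot. At every iid law in the model with
variance $\sigma^2>0$, the endpoints of $I_n$ satisfy \eqref{eq:GE}.
\end{theorem}
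\begin{proof}
For $n<4$, validity is Chernoff's bound. For $n\ge4$, add the error
probabilities in Theorem~\ref{thm:gauss} and Proposition~\ref{prop:rQ}.

For iid data, $\alpha_H\to\alpha$, so the limits in Theorem~\ref{thm:gauss}
hold. Since $\alpha_Q\to0$, the arithmetic--geometric mean inequality applied
to the first two terms of \eqref{eq:rQ} gives
\[
 \sqrt N\,r_Q(\alpha_Q)\ge\sqrt{2\log(2/\alpha_Q)\,Q/N}\to\infty
 \qquad\text{almost surely}.
\]
The minimum in \eqref{eq:final} is therefore eventually $r_H(\alpha_H)$, and
\eqref{eq:GE} follows.
\end{proof}

\subsection{Relation to the original proof}

The localization by Chebyshev's inequality, the efficiency calculation and the
final union bound follow~\cite{rmt}. For efficiency we quote the classical
strong law in place of their Lemma~C.3. The simplification lies in the two
probability inequalities on which validity rests.

Lemma~\ref{lem:completion} replaces the Gaussian continuation supermartingale
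(Theorem~2.10 and Lemma~C.2 there). That argument bounds four partial
derivatives of a heat potential and expands it in two variables. It then
accounts for small, large, rejected and frozen updates, and pays for the drift
from a declining reserve. Our truncation does the job of their guards. But
after a Fourier transform the Gaussian continuation factors over the
observations, so the drift analysis reduces to Lemma~\ref{lem:cubic}(a).

Lemma~\ref{lem:scatter} replaces the sample-scatter supermartingale (Lemma~2.3
and Theorem~2.4 there). That argument proves a shifted cubic inequality in
three ranges of the shift, applies H\"older's inequality at every observation,
and assembles the factors by Welford's identity. Applying H\"older's
inequality once, to the whole sample, removes the shift and the case analysis.
It also removes the harmonic number and lowers the cubic coefficient to $3/5$.

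\section{Conclusion}

The product of the factors $1+\lambda\xi_j$ accounts for both parts of the
interval of Ramdas and Martinez-Taboada. Real bets give the variance-adaptive
exponential radius, and imaginary bets give the Gaussian quantile. Our two
lemmas concern a single planned time, which is all that
Theorem~\ref{thm:main} requires. They do not establish the supermartingale
properties proved in~\cite{rmt}, and we have not treated the confidence
sequences or multivariate results of that paper.

\begin{thebibliography}{99}\small

\bibitem{austern} M.~Austern and L.~Mackey.
Efficient concentration with Gaussian approximation. arXiv:2208.09922, 2022.

\bibitem{azuma} K.~Azuma.
Weighted sums of certain dependent random variables.
\emph{T\^ohoku Math. J.}, 19:357--367, 1967.

\bibitem{belloni} A.~Belloni and R.~I. Oliveira.
A high dimensional central limit theorem for martingales, with applications to
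context tree models. arXiv:1809.02741, 2018.

\bibitem{bolthausen} E.~Bolthausen.
Exact convergence rates in some martingale central limit theorems.
\emph{Ann. Probab.}, 10:672--688, 1982.

\bibitem{chernoff} H.~Chernoff.
A measure of asymptotic efficiency for tests of a hypothesis based on the sum
of observations. \emph{Ann. Math. Statist.}, 23:493--507, 1952.

\bibitem{dgg} A.~Derumigny, L.~Girard, and Y.~Guyonvarch.
Can we have it all? Non-asymptotically valid and asymptotically exact
confidence intervals for expectations and linear regressions.
arXiv:2507.16776, 2025.

\bibitem{fan} X.~Fan.
Exact rates of convergence in some martingale central limit theorems.
\emph{J. Math. Anal. Appl.}, 469:1028--1044, 2019.

\bibitem{fgl} X.~Fan, I.~Grama, and Q.~Liu.
Exponential inequalities for martingales with applications.
\emph{Electron. J. Probab.}, 20(1):1--22, 2015.

\bibitem{hoeffding} W.~Hoeffding.
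Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{howard} S.~R. Howard, A.~Ramdas, J.~McAuliffe, and J.~Sekhon.
Time-uniform Chernoff bounds via nonnegative supermartingales.
\emph{Probab. Surv.}, 17:257--317, 2020.

\bibitem{mz} J.~Marcinkiewicz and A.~Zygmund.
Sur les fonctions ind\'ependantes. \emph{Fund. Math.}, 29:60--90, 1937.

\bibitem{mtr} D.~Martinez-Taboada and A.~Ramdas.
Gaussian-efficient testing by betting on the mean of bounded data.
arXiv:2608.21694, 2026.

\bibitem{mcleish} D.~L. McLeish.
Dependent central limit theorems and invariance principles.
\emph{Ann. Probab.}, 2:620--628, 1974.

\bibitem{ming} J.~Ming, A.~Ramdas, Y.~Shen, R.~Wang, and I.~Waudby-Smith.
A triply efficient finite-sample confidence interval for bounded means.
arXiv:2607.18661, 2026.

\bibitem{ouchti} L.~Ouchti.
On the rate of convergence in the central limit theorem for martingale
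difference sequences. arXiv:math/0403393, 2004.

\bibitem{rmt} A.~Ramdas and D.~Martinez-Taboada.
Gaussian-efficient nonasymptotic confidence sets for unbounded means.
arXiv:2610.42058, 2026.

\bibitem{romano} J.~P. Romano and M.~Wolf.
Finite sample nonparametric inference and large sample efficiency.
\emph{Ann. Statist.}, 28:756--778, 2000.

\bibitem{salem} R.~Salem and A.~Zygmund.
On lacunary trigonometric series.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 33:333--338, 1947.

\end{thebibliography}
\end{document}
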